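\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath,array}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hex}{\mathsf{Hex}}

\begin{document}

\title[Catalan arrangements and Complex reflection groups]{Catalan arrangements, Eisenstein integers and Complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an irreducible complex reflection group, and let $e_H$ be the order of the pointwise stabilizer of a mirror $H$. A {\em $k$-Catalan arrangement} for $G$ consists of $ke_H+1$ translates of each mirror $H$, chosen so that the cone over their union is free. Weyl groups have such arrangements for every $k$. We determine all pairs $(G,k)$ for which one exists when the rank is at least three and $k\ge 1$. Beyond the Weyl groups there are exactly two, $(G_{25},2)$ and $(G_{32},2)$. In both cases the arrangement is unique, with the hexagon of Eisenstein integers of norm at most one in place of an interval of integers. Our tools are a lattice point count and a residue computation, which shows that for these groups freeness forces symmetry.
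\end{abstract}
\maketitle

\section{Introduction}
This paper concerns free deformations of reflection arrangements. The model is the extended Catalan arrangement of a crystallographic root system, formed by the hyperplanes $\alpha=j$, with $\alpha$ a root and $j$ an integer such that $|j|\le k$. Edelman--Reiner \cite{ER} conjectured, and Yoshinaga \cite{Y04} proved, that its cone is free. The construction depends on the root lattice. On the other hand, the exponents and the Fuss--Catalan numbers attached to it make sense for all well-generated complex reflection groups, and it is natural to ask which of these groups have an arrangement realizing them.

\begin{dfn}
Let $\cA$ be a central arrangement in $V=\C^\ell$, with defining forms $\alpha_H$, and let $m:\cA\to\Z_{>0}$. A {\em deformation} of $(\cA,m)$ is an affine arrangement
\[
\cE=\{\alpha_H=c \mid H\in\cA,\ c\in C_{\alpha_H}\},\qquad C_{\alpha_H}\subset\C,\quad |C_{\alpha_H}|=m(H).
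\]
We call $\cE$ {\em free} if its cone in $\C^{\ell+1}$ is free. Suppose that $\cA=\cA(G)$ is the set of mirrors of a finite complex reflection group $G$, and let $e_H$ be the order of the pointwise stabilizer of $H$. A {\em $k$-Catalan arrangement} for $G$ is a free deformation with $m(H)=ke_H+1$.
\end{dfn}

\noindent The definition asks for no symmetry and no integrality. With the Shephard--Todd numbering, our result is the following.

\begin{thm}\label{main}
Let $G$ be an irreducible complex reflection group of rank at least three, and let $k\ge 1$. Then $G$ has a $k$-Catalan arrangement if and only if
\begin{enumerate}
\item $G$ is a Weyl group, or
\item $k=2$ and $G$ is $G_{25}$ or $G_{32}$.
\end{enumerate}
In case $(2)$ the arrangement is unique up to translation and dilation. Its cone has exponents $(1,25,28,31)$ for $G_{25}$ and $(1,61,67,73,79)$ for $G_{32}$.
\end{thm}

\subsection{Preliminaries on multiarrangements}
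Let $S=\oplus_d S_d$ be the ring of polynomials on $V$. A derivation has degree $d$ if it sends $S_1$ to $S_d$. The pair $(\cA,m)$ is {\em free} if
\[
D(\cA,m)=\{\theta\in\mathrm{Der}_\C(S)\mid \theta(\alpha_H)\in\langle\alpha_H^{m(H)}\rangle \mbox{ for all }H\in\cA\}
\]
is a free $S$-module, and its {\em exponents} are then the degrees of a homogeneous basis. In rank two, $(\cA,m)$ is always free.

For a flat $X$ of $\cA$, let $\cE_X$ consist of the members of $\cE$ parallel to $X$, viewed in $V/X$. For an affine line arrangement we put $b_2(\cE)=\sum_P(m_P-1)$, where $P$ runs over the intersection points and $m_P$ is the number of lines through $P$.

\begin{thm}\label{criteria}
Let $\cE$ be a deformation of $(\cA,m)$, and let $t$ be the coning variable.
\begin{enumerate}
\item {\rm(Ziegler \cite{Z})} If $\cE$ is free, then so is $(\cA,m)$, and the exponents of the cone are those of $(\cA,m)$ together with $1$. Every homogeneous element of $D(\cA,m)$ is the restriction to $t=0$ of a homogeneous derivation which is tangent to the cone and kills $t$.
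\item {\rm(\cite[Theorem 4.37]{OT})} If $\cE$ is free, then so is every $\cE_X$.
\item {\rm(Yoshinaga \cite{Y05})} If $\ell=2$ and $(\cA,m)$ has exponents $(d_1,d_2)$, then $\cE$ is free if and only if $b_2(\cE)=d_1d_2$.
\item {\rm(Abe--Yoshinaga \cite[Theorem 5.1]{AY})} If $(\cA,m)$ is free and $\cE_X$ is free for every flat $X$ of codimension two, then $\cE$ is free.
\end{enumerate}
\end{thm}

\noindent By (2), a $k$-Catalan arrangement for $G$ yields one for each parabolic subgroup. By (3), flats lying on just two hyperplanes impose no condition in (4).

\begin{thm}\label{hmrs} {\rm(Hoge--Mano--R\"ohrle--Stump \cite[Theorem 1.1]{HMRS})}
Let $G$ be irreducible and well-generated, with coexponents $n_1,\ldots,n_\ell$ and Coxeter number $h=\frac1\ell\sum_H e_H$. For $k\ge0$, the multiplicity $ke_H+1$ on $\cA(G)$ is free with exponents $(kh+n_1,\ldots,kh+n_\ell)$, and the multiplicity $ke_H$ is free with exponents $(kh,\ldots,kh)$.
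\end{thm}

\begin{eg}\label{data}
The groups $G_4\subset G_{25}\subset G_{32}$ are well-generated of ranks $2,3,4$. They have $4$, $12$ and $40$ mirrors, all with $e_H=3$. Their Coxeter numbers are $6$, $12$, $30$, and their coexponents are $(1,3)$, $(1,4,7)$, $(1,7,13,19)$. In particular, the constant multiplicity $n=3k+1$ on $\cA(G_4)$ has exponents $(2n-1,2n+1)$.
\end{eg}

We take the classification of reflection groups, their root systems and their parabolic subgroups from \cite{LT} and \cite[Appendix C]{OT}.

\subsection{History and Methods for Free Deformations}
Terao \cite{T} proved Theorem \ref{hmrs} for real groups, and Yoshinaga \cite{Y04} used it to reduce the conjecture of Edelman--Reiner to root systems of rank two. Multiplicities depending on root length were treated by Abe--Terao \cite{AT}, and uniform bases were recently given by Suyama \cite{Su}. These deformations all come from Weyl groups. For the role of the crystallographic hypothesis in Catalan combinatorics, see Armstrong \cite{Ar}.

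The multiarrangements themselves are free in much greater generality, by \cite{HMRS} and the work of Abe--Enomoto--Feigin--Yoshinaga \cite{AEFY}. The problem of deciding which free multiarrangements come from free arrangements was raised by Yoshinaga in \cite{Y10}. It is delicate already in type $B_2$, where Hoge--Maehara--Wiesner \cite{HMW} found infinitely many multiplicities which do not. Theorem \ref{main} solves this problem for the multiplicities $ke_H+1$ in rank at least three. To our knowledge, it gives the first Catalan arrangements in these ranks for groups other than Weyl groups.

For existence, in \S\ref{hexagons}, we follow Yoshinaga's reduction to rank two. Most of the work lies in excluding other deformations for $G_{25}$, which is done in \S\ref{residues}. After some examples in \S\ref{examples}, we deal with the remaining groups in \S\ref{others}.

\section{First Key Tool: Eisenstein Hexagons}\label{hexagons}
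\noindent Write $\mu_r$ for the group of $r$-th roots of unity, and set
\[
\omega=e^{2\pi i/3},\qquad \sigma=\omega-\omega^2=\sqrt{-3},\qquad \Hex=\{0\}\cup\mu_6 .
\]
Let $\Phi_{32}$ be the set of multiples by $\mu_6$ of the forms $x_1,\ldots,x_4$ and
\begin{gather*}
(x_1+\omega^ax_2+\omega^bx_3)/\sigma,\qquad (x_1-\omega^ax_2+\omega^bx_4)/\sigma,\\
(x_1-\omega^ax_3-\omega^bx_4)/\sigma,\qquad (x_2-\omega^ax_3+\omega^bx_4)/\sigma ,
\end{gather*}
and let $\Phi_{25}$ be the subset of forms not involving $x_4$. Let $\Phi_4$ be the set of multiples by $\mu_6$ of
\begin{equation}\label{model}
x\quad\mbox{and}\quad \alpha_j=(x+\omega^jy)/\sigma,\qquad j=0,1,2 .
\end{equation}
These are the root systems of $G_{32}$, $G_{25}$ and $G_4$, and each group is transitive on its roots.

The roots in $\Phi_{32}$ are unit vectors, and the Hermitian product of two nonproportional roots is zero or lies in $\mu_6/\sigma$. A flat of codimension two for $G_{25}$ or $G_{32}$ lies on two or four mirrors. In the second case its roots have the form \eqref{model}. Indeed, choose among them $x$ and $\beta$ with $\langle\beta,x\rangle=1/\sigma$, put $y=\sigma\beta-x$, and apply to $\beta$ the reflections with root $x$.

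\begin{dfn}
Let $G$ be one of these three groups and $\Phi$ its root system. For a finite set $C\subset\C$ with $0\in C=\mu_6C$, we put
\[
\cE_G(C)=\{\alpha=c\mid \alpha\in\Phi,\ c\in C\}.
\]
\end{dfn}

\noindent Let $\Delta=\mu_3/\sigma$. This is the vertex set of an equilateral triangle whose edge vectors lie in $\mu_6$.

\begin{lem}\label{sumset}
Let $0\in C=\mu_6C$ and $n=|C|$. Suppose that $1$ is an element of $C$ of maximal modulus. Then $|C+\Delta|\ge 2n-2$. Equality holds for $n=7$ and fails for $n=13$.
\end{lem}
\begin{proof}
Split $C$ into its nonempty intersections $X$ with the cosets of $\Z[\omega]$. The sets $X+\Delta$ are disjoint. The trivial coset gives $X=\Hex$, and $|\Hex+\Delta|=12=2\cdot7-2$.

A closed unit disc whose center is not in $\Z[\omega]$ contains at most four lattice points. These are the vertices of a lattice triangle containing the center, and possibly the far vertex of one adjacent triangle. Two such far vertices cannot both occur, since they are at distance $2$ and their midpoint is in $\Z[\omega]$. So every other $X$ is a subset of a unit rhombus.

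Distinct translates of $\Delta$ share at most one point. Thus $|X+\Delta|>2|X|$ if $|X|\le2$. If $|X|=3$, then $|X+\Delta|\ge 6$, with equality only if $X$ is a translate of $\Delta$, in which case $|-X+\Delta|=7$. If $|X|=4$, then $|X+\Delta|=8$. This proves the inequality. Since $C=-C$, equality forces $|X|=4$ for all $X\ne\Hex$, so that $4$ divides $n-7$.
\end{proof}

\begin{prop}\label{rank2}
The arrangement $\cE_{G_4}(C)$ is free if and only if $C=\{0\}$ or $C=u\,\Hex$ for some $u\in\C^*$.
\end{prop}
\begin{proof}
Let $n=|C|$ and $d(C)=b_2(\cE_{G_4}(C))-(4n^2-1)$. By Example \ref{data} and Theorem \ref{criteria}(3), freeness means $d(C)=0$. Clearly $d(\{0\})=0$.

For $n>1$, rescale so that $1\in C$ has maximal modulus, and let $C'=C\setminus\mu_6$. Passing from $C'$ to $C$ adds the $24$ lines $\alpha=1$, which form one orbit. The increase of $b_2$ equals the number of incidences between new lines and intersection points, minus the number of intersection points lying only on new lines.

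The number of other lines through the point $(1,y)$ of the line $x=1$ equals the number of vertices of $y/\sigma+\Delta$ which belong to $C$. Hence each new line carries $|C-\Delta|=|C+\Delta|$ intersection points. Twelve translates of $\Delta$ meet $\mu_6$. Three of them contain $0$. Of the others, three have two vertices in $\mu_6$ and six have one, and their remaining vertices lie outside the unit disc. So $24(3/3+6/2)=96$ intersection points lie only on new lines. It follows that
\[
d(C)-d(C')=24|C+\Delta|-96-4n^2+4(n-6)^2=24\bigl(|C+\Delta|-2n+2\bigr).
\]
By Lemma \ref{sumset} this is nonnegative, zero for $n=7$, and positive for $n=13$. Induction on $n$ finishes the proof.
\end{proof}

\noindent Combining this with Theorems \ref{criteria}(4) and \ref{hmrs} gives the promised arrangements.

\begin{thm}\label{exist}
For $G=G_4$, $G_{25}$ and $G_{32}$, the arrangement $\cE_G(\Hex)$ is a $2$-Catalan arrangement. The exponents of its cone are $(1,13,15)$, $(1,25,28,31)$ and $(1,61,67,73,79)$ respectively.
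\end{thm}

\section{Second Key Tool: Residues}\label{residues}
Our next goal is to show that every Catalan arrangement for $G_{25}$ is a translate of some $\cE_{G_{25}}(C)$. For a deformation of constant multiplicity $n$, each root $\alpha$ has a set of values $C_\alpha$. We define functions $a_s$ on the roots by
\[
P_\alpha=\prod_{c\in C_\alpha}(\alpha-ct)=\sum_{s=0}^n a_s(\alpha)\,\alpha^{n-s}t^s .
\]
Note that $a_s(u\alpha)=u^sa_s(\alpha)$ for $u\in\mu_6$. We will prove that these functions are constant, one at a time.

Until \S\ref{global} we take $\cA=\cA(G_4)$, in the coordinates \eqref{model}. We have $G_4=\Gamma\rtimes\langle\rho\rangle$, where $\rho x=\omega x$, $\rho y=y$, and the commutator subgroup $\Gamma\subset\mathrm{SL}_2$ is the quaternion group of order $8$. The $\Gamma$-orbit of $x$ is $\{\pm x,\pm\alpha_j\}$. Fix representatives $\Gamma_0=\{1,q_0,q_1,q_2\}$ of $\Gamma/\pm1$ with $q_jx=\alpha_j$. They form a basis of $\mathrm{End}(S_1)$. The $G_4$-modules $S_1$ and $S_2$ are irreducible, and as a $\Gamma$-module $S_2$ is the sum of the three nontrivial linear characters.

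The defining polynomial of $\cA$, its Hessian, and their Jacobian are, up to scalars,
\[
Q=x(x^3+y^3),\qquad T=y(y^3-8x^3),\qquad O=y^6+20x^3y^3-8x^6 .
\]
All three are $\Gamma$-invariant, and $T$ is $G_4$-invariant. Write $\{f,g\}=f_xg_y-f_yg_x$ and
\[
\delta=\{\,\cdot\,,Q\}=3xy^2\partial_x-(y^3+4x^3)\partial_y .
\]
This derivation is $G_4$-invariant and kills $Q$. For a derivation $\theta$, let $\delta\theta$ be the result of applying $\delta$ to the coefficients of $\theta$. This operation preserves every $D(\cA,n)$; its use in building bases goes back to \cite{Y02} and \cite{HMRS}. Finally, put $z=x/y$ and $Y=z^3$.

\subsection{The derivation of least degree}
\begin{lem}\label{theta}
Let $n=3k+1$ with $k\ge0$. Then $D(\cA,n)$ has a basis $\theta_n,\delta\theta_n$, where $\theta_n$ is $G_4$-invariant of degree $2n-1$, with the following properties.
\begin{enumerate}
\item The polynomial $f_n=\theta_n(x)$ has expansions in powers of $Y$
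\[
f_n=x^ny^{n-1}(1+\varphi_nY+\cdots),\qquad \delta(f_n)/f_n=(2n+1)y^2(1-\nu_nY+\cdots),
\]
where $\varphi_n=-\frac{(n-1)(n-2)}{3(n+3)}$ and $\nu_n=\frac{4(n-1)}{n+3}$.
\item A nonzero multiple $W$ of $\theta_n(x)\theta_n(y)/Q^n$ satisfies
\[
W=y^{-2}\sum_{i\ge0}p_iY^i,\qquad \delta(W)=\sum_{i\ge0}p_i^*Y^i,
\]
with $1=p_0<p_1<\cdots<p_k$ and $0<p_0^*<p_1^*<\cdots<p_k^*$. Moreover $p_2-10p_1+16\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
By Example \ref{data}, the part of $D(\cA,n)$ of degree $2n-1$ is spanned by one element $\theta_n=f\partial_x+g\partial_y$. If $\{f,g\}=0$, then $\theta_n$ is a polynomial multiple of a constant derivation, and so has degree at least $3n$. Hence $\{f,g\}\ne0$. It has degree $4n-4$ and is divisible by $Q^{n-1}$, so it is a scalar multiple of $Q^{n-1}$.

By Euler's formula, $f\delta(g)-g\delta(f)$ is then a nonzero scalar multiple of $Q^n$. So $\theta_n,\delta\theta_n$ is a basis, by Saito's criterion in the form given in \cite{Z}. We also see that $x^{n+1}\nmid f$ and $x\nmid g$, that the same holds at each mirror, and that $f,g$ are coprime. The group $G_4$ acts on $\theta_n$ by a character. This character is trivial on $\Gamma$, and it is trivial on $\rho$ since $x\nmid g$. In particular $f/x^n$ and $g$ involve $x$ only through $x^3$.

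The rational function $f/g$ of $z$ is ramified exactly at the four mirrors, with index $n$. Its Schwarzian $\Sigma(z)dz^2$ is therefore regular elsewhere, and has leading coefficient $(1-n^2)/2$ at these four double poles. This determines it up to a multiple of $dz^2/(z(1+z^3))$, and invariance under $\rho$ gives
\[
\Sigma=\frac{1-n^2}{2}\cdot\frac{1-8z^3}{z^2(1+z^3)^2}.
\]
Setting $y=1$, the functions $fQ^{(1-n)/2}$ and $gQ^{(1-n)/2}$ solve $v''+\frac12\Sigma v=0$. After scaling $\theta_n$, the first one is therefore
\[
z^{(n+1)/2}\Bigl(1-\frac{5(n^2-1)}{6(n+3)}Y+\cdots\Bigr).
\]
This gives $\varphi_n$. Since $\delta(Y)=12y^2Y(1+Y)$, it also gives $\nu_n$.

The product $u$ of the two solutions satisfies $u'''+2\Sigma u'+\Sigma'u=0$. It is a multiple of $z(1+Y)w$, where $w=\sum p_iY^i$ and $p_0=1$. With $\vartheta=z\,d/dz$, the equation becomes
\[
(1+Y)(\vartheta^3-\vartheta)\bigl((1+Y)w\bigr)=(n^2-1)\bigl((1-8Y)\vartheta w-12Yw\bigr).
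\]
Putting $c_i=27i^3-3i$ and $p_{-1}=0$, we get for $i\ge1$
\[
3i(n^2-9i^2)\,p_i=\bigl(12(2i-1)(n^2-1)+c_i+c_{i-1}\bigr)p_{i-1}+c_{i-1}p_{i-2}.
\]
For $1\le i\le k$ we have $0<3i(n^2-9i^2)<12(2i-1)(n^2-1)$, so $p_i>p_{i-1}>0$. The cases $i=1,2$ give
\[
p_1=\frac{4(n^2+1)}{n^2-9},\qquad p_2-10p_1+16=\frac{840(n^2+8)}{(n^2-9)(n^2-36)}.
\]
Lastly, $\delta(W)=3\vartheta w+(1+4Y)(2w+\vartheta w)$. Thus $p_i^*=(12i+2)p_i+(12i-4)p_{i-1}$, which is positive and increasing for $0\le i\le k$.
\end{proof}

\subsection{Comparing two free deformations}
From now on $n=3k+1$ with $k\ge1$.
\begin{dfn}
For $1\le s\le n$, let $K_s$ be the space of functions $\varepsilon:\Phi_4\to\C$ for which some derivation $\eta$ of degree $2n-1-s$ satisfies
\begin{equation}\label{first}
\eta(\alpha)\equiv\varepsilon(\alpha)\,\alpha^{-s}\theta_n(\alpha)\pmod{\alpha^n}\qquad\mbox{for all }\alpha\in\Phi_4 .
\end{equation}
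\end{dfn}
\noindent Such a function satisfies $\varepsilon(u\alpha)=u^s\varepsilon(\alpha)$ for $u\in\mu_6$. It determines $\eta$, because $D(\cA,n)$ vanishes in degrees below $2n-1$.

\begin{lem}\label{compare}
Let $\cE$ and $\cE'$ be free deformations of $(\cA,n)$ with $a_i=a_i'$ for $i<s$. Then $a_s-a_s'\in K_s$.
\end{lem}
\begin{proof}
By Theorem \ref{criteria}(1) there is a homogeneous derivation $\Theta=\theta_n+t\eta_1+t^2\eta_2+\cdots$ such that
\begin{equation}\label{lift}
\Theta(\alpha)=P_\alpha U_\alpha,\qquad U_\alpha=U_{\alpha,0}+tU_{\alpha,1}+\cdots,\qquad U_{\alpha,0}=\alpha^{-n}\theta_n(\alpha),
\end{equation}
with $U_{\alpha,i}\in S$. Choose $\Theta'$ and $U'_\alpha$ in the same way for $\cE'$. Suppose that $\Theta\equiv\Theta'$ modulo $t^i$, where $1\le i\le s$. Then $U_\alpha\equiv U'_\alpha$ modulo $t^i$, and the coefficients of $t^i$ give
\[
(\eta_i-\eta_i')(\alpha)\equiv(a_i-a_i')(\alpha)\,\alpha^{-i}\theta_n(\alpha)\pmod{\alpha^n}.
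\]
For $i<s$ this puts $\eta_i-\eta_i'$ in $D(\cA,n)$, so it vanishes by degree and we may pass to $i+1$. For $i=s$ it is \eqref{first}.
\end{proof}

\begin{prop}\label{kernel}
Let $\varepsilon\in K_s$.
\begin{enumerate}
\item If $s$ is even, then $\varepsilon(x)=\varepsilon(\alpha_0)=\varepsilon(\alpha_1)=\varepsilon(\alpha_2)$.
\item If $s$ is odd, then $\varepsilon(x)x+\sum_j\varepsilon(\alpha_j)\alpha_j=0$.
\item If $s$ is odd and $s\ge5$, then $\varepsilon=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\eta$ be as in \eqref{first}. For $F\in S_s$ and $F^*\in S_{s-2}$, consider the rational one-forms on $\mathbb P^1$
\[
\frac{F\det(\eta,\theta_n)}{Q^n}\,(y\,dx-x\,dy),\qquad
\frac{F^*\det(\eta,\delta\theta_n)}{Q^n}\,(y\,dx-x\,dy).
\]
Write $\theta_n=f\partial_x+g\partial_y$. Modulo $x^n$, the two determinants equal $\varepsilon(x)x^{-s}fg$ and $\varepsilon(x)x^{-s}f\delta(g)$. Also $2f\delta(g)/Q^n$ differs from $\delta(fg/Q^n)$ by a constant, which contributes no residue. So, up to fixed nonzero factors, the residues at $x=0$ are $\varepsilon(x)\lambda(F)$ and $\varepsilon(x)\lambda^*(F^*)$. Here the linear functionals $\lambda$ on $S_s$ and $\lambda^*$ on $S_{s-2}$ are given by
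\[
\lambda(x^ay^{3i+1})=p_i,\qquad \lambda^*(x^ay^{3i-1})=p_i^*,
\]
and vanish on all other monomials. As $s\le n$, only indices $i\le k$ occur, so these values are positive by Lemma \ref{theta}.

The group $\Gamma\subset \mathrm{SL}_2$ fixes $Q$, $\delta$ and $\theta_n$. The residue theorem therefore reads
\begin{equation}\label{restheorem}
\sum_{q\in\Gamma_0}\varepsilon(qx)\,\lambda(q^{-1}F)=0,\qquad
\sum_{q\in\Gamma_0}\varepsilon(qx)\,\lambda^*(q^{-1}F^*)=0 .
\end{equation}
In choosing test polynomials, we use that $Q^j$ has nonnegative coefficients and involves $y$ only through $y^3$.

\smallskip
(1) Let $B\in S_2$. If $s=4j+2$, then $\lambda(Q^jB)$ is a fixed positive multiple of the coefficient of $xy$ in $B$. If $s=4j+4$, then $\lambda^*(Q^jB)$ is a fixed positive multiple of the coefficient of $y^2$. Under the $\mathrm{SL}_2$-invariant pairing on $S_2$, these functionals correspond to multiples of $B_0=xy$ and $B_0=x^2$ respectively. So \eqref{restheorem} gives $\sum_q\varepsilon(qx)\,qB_0=0$.

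As $B_0$ is an eigenvector of $\rho$, the four quadrics $qB_0$ span a $G_4$-module, which must be $S_2$. Their sum is $\Gamma$-invariant, hence zero, and up to scale this is their only relation.

\smallskip
(2) Let $L\mapsto F_L$ be the $\Gamma$-equivariant linear map on $S_1$ given by
\[
F_L=Q^jL\quad(s=4j+1),\qquad F_L=Q^j\{L,T\}\quad(s=4j+3).
\]
Since $\{x,T\}=4y^3-8x^3$ and $\{y,T\}=24x^2y$, in both cases $\lambda(F_x)=0$ and $\lambda(F_y)>0$. Hence $\lambda(q^{-1}F_L)=\lambda(F_y)\{qx,L\}$, and \eqref{restheorem} gives $\sum_q\varepsilon(qx)\,qx=0$.

\smallskip
(3) We use three more equivariant maps:
\[
\begin{array}{c|c|c}
s & \mbox{image of }L & \mbox{image of }x\\ \hline
4j+5 & F^*_L=Q^j\delta(L) & 3xy^2Q^j\\
4j+11 & F^*_L=OQ^j\delta(L) & 3xy^2Q^j(y^6+20x^3y^3-8x^6)\\
7 & F_L=T\{L,T\} & 4(y^7-10x^3y^4+16x^6y)
\end{array}
\]
In each row the relevant functional kills the image of $y$, as one sees from the exponents of $y$ modulo $3$. It does not kill the image of $x$. This is clear in the first row. In the second row the value is a positive combination of numbers $p^*_{i+2}+20p^*_{i+1}-8p^*_i>0$, and in the third it is $4(p_2-10p_1+16)$.

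Arguing as in (2), we get $\sum_q\varepsilon(qx)\,qy=0$. Together with (2), this says that $\sum_q\varepsilon(qx)\,q=0$ in $\mathrm{End}(S_1)$, so $\varepsilon=0$.
\end{proof}

\subsection{The coefficient $a_3$}
The space $K_3$ is not zero, and here we need an obstruction of second order.

\begin{lem}\label{cubic}
If a free deformation of $(\cA,n)$ has $a_1=a_2=0$, then $a_3=0$.
\end{lem}
\begin{proof}
We first describe $K_3$. Put $m=n-3$ and, for $L\in S_1$,
\[
\eta^L=\frac{3}{4(2m+1)}\,L\cdot\delta\theta_m-\frac14\,\delta(L)\cdot\theta_m .
\]
This is $G_4$-equivariant in $L$. By Lemma \ref{theta}(1), $\eta^x(x)$ is divisible by $x^n$, and
\[
\eta^y(x)=x^{-3}f_n+\kappa\,x^ny^{n-4}+\cdots,\qquad
\kappa=\varphi_m+1-\tfrac34\nu_m-\varphi_n=\frac{34+3m-m^2}{(m+3)(m+6)}\neq0 ,
\]
where the omitted terms are divisible by $x^{n+3}$. By equivariance, $\eta^L$ satisfies \eqref{first} for some $\varepsilon^L\in K_3$, with $\varepsilon^x(x)=0$ and $\varepsilon^y(x)=1$. Proposition \ref{kernel}(2) gives $\dim K_3\le2$, so $L\mapsto\varepsilon^L$ is an isomorphism $S_1\to K_3$.

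The polynomial
\[
R^{L^2}(\alpha)=\varepsilon^L(\alpha)\,\alpha^{-3}\bigl(\eta^L(\alpha)-\varepsilon^L(\alpha)\,\alpha^{-3}\theta_n(\alpha)\bigr)
\]
is quadratic in $L$. It thus defines polynomials $R^B(\alpha)$, which are linear and equivariant in $B\in S_2$ and divisible by $\alpha^{n-3}$. We have $R^{x^2}(x)=0$, and $R^{y^2}(x)\equiv\kappa x^{n-3}y^{n-4}$ modulo $x^n$.

Now expand \eqref{lift}. The coefficients of $t$ and $t^2$ give $\eta_1=\eta_2=0$ and $U_{\alpha,1}=U_{\alpha,2}=0$. The coefficient of $t^3$ gives $a_3=\varepsilon^L$ and $\eta_3=\eta^L$ for some $L$. The coefficient of $t^6$ shows that, for $B=L^2$, the congruences
\begin{equation}\label{second}
\xi(\alpha)\equiv R^B(\alpha)+b(\alpha)\,\alpha^{-6}\theta_n(\alpha)\pmod{\alpha^n},\qquad\alpha\in\Phi_4,
\end{equation}
have the solution $(\xi,b)=(\eta_6,a_6)$. Here $\xi$ ranges over derivations of degree $2n-7$ and $b$ over functions on $\Phi_4$, with $b=0$ if $k=1$.

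Suppose that $L\ne0$. The quadrics $B$ for which \eqref{second} is solvable form a nonzero $G_4$-module, hence all of $S_2$. By averaging, we may choose solutions $(\xi^B,b^B)$ which are linear and equivariant in $B$. We claim that $\xi^B=0$ for all $B$.

If $k=1$, then $\xi^B$ has degree one and is tangent to $\cA$. It is thus a multiple of the invariant derivation $\theta_1$, and the claim follows from Schur's lemma.

If $k\ge2$, then $\xi^B\in D(\cA,r)$ with $r=n-6$, so its coordinates in the basis $\theta_r,\delta\theta_r$ are equivariant maps $S_2\to S_6$ and $S_2\to S_4$. A nontrivial linear character of $\Gamma$ occurs twice in $S_6$ and once in $S_4$, so the spaces of such maps have dimensions at most two and one. We compute
\[
\delta(xy)=2xy^3-4x^4,\quad \delta^2(xy)=-72x^4y^2,\quad
\delta(x^2)=6x^2y^2,\quad \delta^2(x^2)=24x^2y^4-48x^5y .
\]
In particular $B\mapsto TB$ and $B\mapsto\delta^2(B)$ are independent, and there are constants $\gamma_i$ with
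\[
\xi^B=\bigl(\gamma_1TB+\gamma_2\delta^2(B)\bigr)\theta_r+\frac{\gamma_3}{2r+1}\,\delta(B)\cdot\delta\theta_r .
\]
By equivariance under $\rho$, for $B=x^iy^{2-i}$ the exponents of $x$ in $\xi^B(x)$ and $R^B(x)$ are congruent to $i+1$ modulo $3$. Those in $f_n$ are congruent to $1$. So \eqref{second} shows that $x^{r+4}$ divides $\xi^{xy}(x)$ and that $x^{r+6}$ divides $\xi^{x^2}(x)$. Dividing by $f_r$ and using Lemma \ref{theta}(1), we obtain
\[
\gamma_1+2\gamma_3=0,\qquad \gamma_1+24\gamma_2+6\gamma_3=0,\qquad 8\gamma_1+48\gamma_2+6\nu_r\gamma_3=0 .
\]
These give $(4-\nu_r)\gamma_3=0$. Since $\nu_r<4$, all $\gamma_i$ vanish, which proves the claim.

Finally, take $B=y^2$ and $\alpha=x$ in \eqref{second}. If $k\ge 2$, the coefficient of $x^{n-6}$ gives $b^B(x)=0$, and for $k=1$ this holds by convention. The coefficient of $x^{n-3}$ then gives $\kappa=0$, a contradiction.
\end{proof}

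\subsection{Freeness forces symmetry}\label{global}
We can now classify the Catalan arrangements for the two larger groups.

\begin{thm}\label{unique}
Let $G$ be $G_{25}$ or $G_{32}$, and let $\cE$ be a $k$-Catalan arrangement for $G$ with $k\ge1$. Then $k=2$, and $\cE=\cE_G(\Hex)$ up to translation and dilation.
\end{thm}
\begin{proof}
Let $G=G_{25}$ first. For $c\in(\Z/3)^3$, put $\beta_c=(\sum_i\omega^{c_i}x_i)/\sigma$. For each $i$, the forms $x=\omega^{c_i}x_i$ and $y=\sigma\beta_c-x$ define a flat of type \eqref{model} with $\alpha_0=\beta_c$. Every root belongs to one of these flats.

Suppose that $a_1,\ldots,a_{s-1}$ are constant on $\Phi_{25}$, and let $g\in G$. The image of $\cE$ under $g^{-1}$ is also free. By Lemma \ref{compare}, the function $\varepsilon=a_s-a_s\circ g$ restricts to an element of $K_s$ at each of our flats.

Take $s=1$. Call the functions $\alpha\mapsto\alpha(v)$, for $v\in V$, {\em linear}; they satisfy the relation in Proposition \ref{kernel}(2). Subtract one of them from $\varepsilon$ to get $\varepsilon'$ with $\varepsilon'(x_i)=0$ for all $i$. The relation then says that $\varepsilon'(\alpha_j)=\omega^j\varepsilon'(\alpha_0)$, or equivalently that $\varepsilon'(\beta_c)$ does not depend on $c_i$. This holds for every $i$, while $\varepsilon'(\omega\beta_c)=\omega\varepsilon'(\beta_c)$. So $\varepsilon'=0$, and $\varepsilon$ is linear. The average of $a_1$ is zero, so averaging over $g$ shows that $a_1$ is linear. After a translation, $a_1=0$.

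We show by induction that $a_s$ is constant for $s\ge2$. As $G$ is transitive on the roots, it suffices to see that $\varepsilon=0$.
\begin{itemize}
\item If $s$ is even, Proposition \ref{kernel}(1) gives $\varepsilon(\beta_c)=\varepsilon(\omega^{c_i}x_i)$ for all $c$ and $i$. Hence the even function $\varepsilon$ is constant. Its values sum to zero, so it vanishes.
\item If $s=3$, the constant $a_2$ is zero because $a_2(\omega\alpha)=\omega^2a_2(\alpha)$. Lemma \ref{cubic} then gives $a_3=0$.
\item If $s\ge5$ is odd, we apply Proposition \ref{kernel}(3).
\end{itemize}
Thus all the sets $C_\alpha$ are equal to one set $C=\mu_6C$. Since $|C|=3k+1$, it contains $0$. By Proposition \ref{rank2}, $C=u\,\Hex$ and $k=2$.

For $G_{32}$, the roots involving three given coordinates form a copy of $\Phi_{25}$, up to signs of the coordinates, and these four copies cover $\Phi_{32}$. So $k=2$. Translate $\cE$ so that the four hexagons $C_{x_i}$ are centered at $0$. On each copy, $C_\alpha$ is then a fixed dilate of $\Hex$. Any two copies share a root, so the four dilates agree.
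\end{proof}

\section{Examples}\label{examples}

\subsection{First example.}
We check the numerical content of Theorem \ref{exist}. For $G_{25}$, there are $9$ flats of codimension two lying on four mirrors and $12$ lying on two. They contribute $195$ and $49$ respectively to the second Betti number of the complement, and indeed
\[
9\cdot195+12\cdot49=2343=25\cdot28+25\cdot31+28\cdot31 .
\]
For $G_{32}$ we find $90\cdot195+240\cdot49=29310$, which is the second elementary symmetric function of $61,67,73,79$. Up to sign, the complements of the three arrangements have Euler characteristics $7|G_4|$, $30|G_{25}|$ and $143|G_{32}|$. The factors $7$, $30$, $143$ are the positive Fuss--Catalan numbers $\prod_i(2h+n_i-1)/|G|$.

\subsection{Second example.}\label{g8}
In rank two, the Gaussian integers also appear. The roots of $G_8$ are the multiples by $\mu_4$ of $x$, $y$ and $(x+i^ay)/(1+i)$. Here $e_H=4$, $h=12$, and the coexponents are $(1,5)$. Give each root the set of values $\{0\}\cup\mu_4$.

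The $24$ lines missing the origin form one orbit. The line $x=1$ meets a mirror in a double point at $y=0$. It has four quintuple points at $y\in\mu_4$, each on one mirror, and eight more double points at the Gaussian integers of norm $5$. Including the origin, we get
\[
b_2=5+24+24\cdot4+96=221=13\cdot17 .
\]
So this is a $1$-Catalan arrangement for $G_8$.

\subsection{Third example.}\label{shi}
For Weyl groups, the multiplicity $ke_H$ is realized by the extended Shi arrangement. The group $G_{25}$ has an analogue with $k=1$, namely the $36$ planes
\[
x_i\in\{0,-1,-\omega\},\qquad x_1+\omega^ax_2+\omega^bx_3\in\mu_3 .
\]
At a flat of type \eqref{model}, the nine lines $x+\omega^jy\in\mu_3$ have six triple points, so they have $b_2=21$. They meet $x=0$ in three points, and each of $x=-1$ and $x=-\omega$ in six. The total is $36=6\cdot6$. By Theorems \ref{criteria} and \ref{hmrs}, the cone is free with exponents $(1,12,12,12)$.

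\section{The remaining reflection groups}\label{others}
In this section we rule out all other groups of rank at least three. We begin with $G_{26}$, where Theorem \ref{unique} reduces the question to a finite count.

\begin{prop}\label{g26}
The group $G_{26}$ has no $k$-Catalan arrangement with $k\ge1$.
\end{prop}
\begin{proof}
The mirrors of $G_{26}$ are those of $G_{25}$, with $e_H=3$, and the nine planes $x_i=\omega^ax_j$, with $e_H=2$. None of these nine contains a flat of type \eqref{model}. So by Theorem \ref{criteria}(2),(4), a $k$-Catalan arrangement for $G_{26}$ contains one for $G_{25}$. Hence $k=2$, and we may assume that $C_{x_1}=C_{x_2}=\Hex$.

At the flat $x_1=x_2=0$ the group is $G(3,1,2)$, with $h=6$ and coexponents $(1,4)$. Freeness there requires $b_2=13\cdot16=208$. The local arrangement consists of the $14$ lines of the grid $\Hex\times\Hex$ and the $15$ diagonals $x_1-\omega^jx_2=c$, where $c\in C_j$ and $|C_j|=5$. Such a diagonal contains $r(c)$ grid points. Here $r(c)=7,4,2,1$ for $c\in\Z[\omega]$ of norm $0,1,3,4$, and $r(c)=0$ otherwise. Putting $r_j=\sum_{c\in C_j}r(c)$, we have
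\[
b_2=49+15\cdot14-\sum_jr_j+{\sum_P}'(m_P-1),
\]
where the last sum is over the intersection points off the grid lines. These have $m_P\le3$, so $m_P-1\ge\frac23\binom{m_P}2$.

Divide $\C$ into four classes: the three residue classes of $\Z[\omega]$ modulo $\sigma$, and $\C\setminus\Z[\omega]$. Two nonparallel diagonals with values in different classes meet at a point with neither coordinate in $\Z[\omega]$. Let $N_j$ be the sum of the squares of the numbers of elements of $C_j$ in the four classes. By the inequality $2ab\le a^2+b^2$, there are at least $75-\sum_jN_j$ such pairs. Therefore
\[
b_2\ge309-\sum_j\bigl(r_j+\tfrac23N_j\bigr).
\]
If $C_j$ lies in one class, then $N_j=25$ and $r_j\le15$. If it splits as $4+1$, then $N_j=17$ and $r_j\le20$. Otherwise $N_j\le13$ and $r_j\le23$. In every case $r_j+\frac23N_j\le\frac{95}3$, so $b_2\ge214$, a contradiction.
\end{proof}

For the other groups we use flats of type $A_2$. The next lemma is a torsion-free version of a case of equality in Pollard's theorem, which was studied for $\Z/p$ in \cite{NOOS}. We give a direct proof.

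\begin{lem}\label{ap}
Let $\beta_1+\beta_2+\beta_3=0$ define the three mirrors of type $A_2$, and let $k\ge1$. In a $k$-Catalan arrangement, the sets $C_{\beta_i}$ are arithmetic progressions with a common difference.
\end{lem}
\begin{proof}
Order $\C$ lexicographically, and list the three sets increasingly as $(u_i)$, $(v_j)$, $(w_l)$, with indices from $-k$ to $k$. Call $(i,j,l)$ a {\em solution} if $u_i+v_j+w_l=0$. Freeness means that the number of solutions is
\[
3(2k+1)^2-(3k+1)(3k+2)=3k^2+3k+1.
\]
We prove by induction on $k\ge0$ that this number is an upper bound for any three sets of size $2k+1$, and that when it is attained, all triples with $i+j+l=0$ are solutions. The case $k=0$ is clear.

Of two solutions with the same $l$, one has smaller $i$ and larger $j$. So for each $l$, at most one solution has $i=k$ or $j=-k$, and deleting $u_k,v_{-k}$ removes at most $2k+1$ solutions. In the same way, deleting $v_k,w_{-k}$ and then $w_k,u_{-k}$ removes at most $2k$ and $2k-1$ more. The total is $6k$, which proves the bound.

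In case of equality, for $0\le l\le k-1$ there is a solution $(i_l,j,l)$ with $i_l=k$ or $j=-k$. By induction, $(k-1-l,1-k,l)$ is also a solution. Comparing the two gives $j=-k$ and $i_l\ge k-l$. The $i_l$ are strictly decreasing, so $i_l=k-l$. Permuting the sets and reversing the order, we obtain all the remaining triples of sum zero.

The solutions $(i,1,-i-1)$ and $(i+1,0,-i-1)$ now give $u_{i+1}-u_i=v_1-v_0$ for all $i$, and the lemma follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence follows from \cite{Y04} and Theorem \ref{exist}. The groups $G_{25}$, $G_{26}$ and $G_{32}$ are settled by Theorem \ref{unique} and Proposition \ref{g26}. The other groups which are not Weyl groups are $G(r,p,\ell)$ with $r\ge3$, and
\[
G_{23},\ G_{24},\ G_{27},\ G_{29},\ G_{30},\ G_{31},\ G_{33},\ G_{34}.
\]
The group $G(r,p,\ell)$ has the parabolic subgroup $G(r,p,3)$. The last five groups listed have the parabolic subgroups $G(4,4,3)$, $G_{23}$, $G(4,2,3)$, $G(3,3,3)$ and $G(3,3,3)$ respectively. So it is enough to treat $G(r,p,3)$, $G_{23}$, $G_{24}$ and $G_{27}$.

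Suppose that one of these has a $k$-Catalan arrangement. If a mirror $H$ contains a flat of type $A_2$, Lemma \ref{ap} lets us scale $\alpha_H$ so that $C_{\alpha_H}$ is a progression with difference $1$. This fixes $\alpha_H$ up to sign, and at each flat of type $A_2$ we have
\begin{equation}\label{signs}
\alpha_H\pm\alpha_{H'}\pm\alpha_{H''}=0 .
\end{equation}

For $G(r,p,3)$, let $\zeta$ be a primitive $r$-th root of unity. Consider the normalized forms $c_1(x_1-x_2)$, $c_2(x_2-x_3)$ and $c_3(x_3-\zeta x_1)$. Any two of them define a flat of type $A_2$. So \eqref{signs} gives $c_1=\pm c_2$, $c_2=\pm c_3$ and $c_1=\pm\zeta c_3$, which is impossible for $r\ge3$.

For $G_{23}$, $G_{24}$ and $G_{27}$, join two mirrors when they meet in a flat of type $A_2$. Each mirror contains at least two such flats, so each component of this graph has at least five vertices. The central quotients of the three groups are the simple groups of orders $60$, $168$ and $360$. They act transitively on the $15$, $21$ and $45$ mirrors, with Sylow $2$-subgroups as stabilizers. In these groups, a Sylow $2$-subgroup has index at most three in any proper subgroup containing it. Hence the graph is connected, and by \eqref{signs} all $\alpha_H$ have the same length for the invariant Hermitian form.

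Each of the three groups has a flat of dihedral type $I_2(m)$ with $m=4$ or $m=5$. In the linear relation among any three of its forms $\alpha_H$, the moduli of the coefficients are proportional to $(1,1,\sqrt2)$ or to $(1,1,(\sqrt5\pm1)/2)$. The coefficients therefore span a $\Q$-space of dimension at least two. Index the $n=2k+1$ lines in each direction by consecutive integers. The concurrent triples in three given directions then lie on an affine line in $\Q^3$, so there are at most $n$ of them. Since $m_P-1\ge\binom{m_P}2-\binom{m_P}3$, we get
\[
b_2\ge\binom m2n^2-\binom m3n>\frac{m^2n^2-(m-2)^2}{4}=(mk+1)(mk+m-1),
\]
for $m=4,5$ and $n\ge3$. This contradicts Theorem \ref{criteria}(3).
\end{proof}

\begin{remark}
Two related questions are not settled here. The first is the classification in rank two, where Theorem \ref{exist} and \S\ref{g8} give examples for $G_4$ and $G_8$. The second is the classification for the multiplicities $ke_H$. There \S\ref{shi} shows that the list of pairs $(G,k)$ differs from that of Theorem \ref{main}.
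\end{remark}

\end{document}
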